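# The embedding problem and atomic decomposition for Hardy spaces of elliptic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auscher, McIntosh and Morris asked whether the Hardy space $H^p_L$, $1\le p\le2$, embeds in $L^p$ when no ultracontractivity is assumed. We show that it need not, even for a self-adjoint scalar operator $L=-\operatorname{div}A\nabla$ whose coefficients are smooth except at one point. In dimension $n\ge3$, the embedding holds for all elliptic operators exactly when $p\ge 2n/(n+2)$. We also prove an atomic decomposition of $H^p_L$, $0<p\le1$, that requires neither self-adjointness nor finite propagation speed.

## 1. Introduction

### Setting

Let $(X,d,\mu)$ be a metric measure space with $\mu(X)=\infty$. Write $V(x,r)=\mu(B(x,r))$ and assume that $0<V(x,\lambda r)\le C\lambda^\kappa V(x,r)<\infty$ for $\lambda\ge1$.

Let $L$ be a densely defined sectorial operator on $L^2(X)$, of angle less than $\pi/2$, with a bounded $H^\infty$-calculus. Assume that for some $m>0$ and every $N$,
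$$\|1_Ee^{-tL}1_F\|_{2\to2}\le C_N\big(t/d(E,F)^m\big)^N\qquad(t>0,\ E,F\subset X\text{ measurable}).\tag{1}$$
Functions may be vector valued.

The main example, with $m=2$, is an *elliptic operator* $L=-\operatorname{div}A\nabla$ on $\mathbb R^n$. Here $A$ is a bounded measurable complex matrix with $\operatorname{Re}\xi^*A(x)\xi\ge c|\xi|^2$.

Put $Q_t=t^mLe^{-t^mL}$ and
$$Sf(x)=\Big(\int_0^\infty\!\!\int_{B(x,t)}|Q_tf(y)|^2\frac{d\mu(y)}{V(y,t)}\frac{dt}t\Big)^{1/2},\qquad \mathbb H^p_L=\{f\in\overline{\operatorname{Ran}L}:Sf\in L^p\}.$$
For $0<p\le2$, the Hardy space $H^p_L$ is the completion of $\mathbb H^p_L$ with respect to $\|Sf\|_p$.

A *$(p,M)$-atom* is a function $a=L^Mb$, with $b\in D(L^M)$, such that for some ball $B$ of radius $r$,
$$L^kb=0\text{ off }B,\qquad\|L^kb\|_2\le r^{m(M-k)}\mu(B)^{1/2-1/p}\qquad(0\le k\le M).$$

### Previous results

**Embedding.** For elliptic operators and $1\le p\le2$, the inclusion $\mathbb H^p_L\subset L^p$ extends to a bounded map $H^p_L\to L^p$. We say that $H^p_L$ *embeds in* $L^p$ if this map is injective. Equivalently, every Cauchy sequence in $\mathbb H^p_L$ that tends to $0$ in $L^p$ also tends to $0$ in $\mathbb H^p_L$.

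For $n\ge3$, the embedding holds when $p\ge2n/(n+2)$, by Hofmann, Mayboroda and McIntosh [HMM]. Auscher, McIntosh and Morris [AMM, Theorems 1.2 and 1.3] proved it for all $p\in[1,2]$, assuming that $e^{-tL^*}$ is ultracontractive, for two classes of operators:

- elliptic operators;
- nonnegative self-adjoint operators with Davies–Gaffney estimates on doubling spaces.

They also proved it for smooth self-adjoint $A$. Their spaces $E^p_{L,\psi}$ coincide with $\mathbb H^p_L$, with equivalent norms. They state as an open question whether their two theorems hold without ultracontractivity.

A related question arose earlier. Hofmann and Mayboroda [HM] originally defined $H^1_L$ by $L^1$-convergent sums of molecules. Their correction [HM2] withdraws the proof that this gives the square function space, and says they suspect that the claim may be false.

**Atoms.** Atomic decompositions are known for self-adjoint operators with finite propagation speed [HLMMY, JY, AMM]. For general complex coefficients [HM, HMM], higher order operators [CY], and off-diagonal estimates of order $m>2$ [KU], the general results known to me give only molecules, which need not have bounded support.

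### New results

**Theorem A.** *Let $n\ge3$ and $1\le p_0<2n/(n+2)$. There is a Hermitian elliptic matrix $A$, smooth on $\mathbb R^n\setminus\{0\}$ and equal to $I$ for $|x|\ge2$, and there are functions $f_j\in L^2$ supported in $\{|x|\le2^{-j}\}$, such that for $L=-\operatorname{div}A\nabla$ and every $p\in[1,p_0]$,*
$$(f_j)\text{ is Cauchy in }\mathbb H^p_L,\qquad\|f_j\|_p\to0,\qquad\inf_{j\ge1}\|Sf_j\|_p>0.$$
*Consequently, for $n\ge3$ and $p\in[1,2]$, the space $H^p_L$ embeds in $L^p$ for every elliptic operator on $\mathbb R^n$ if and only if $p\ge2n/(n+2)$.*

This $L$ belongs to both classes of [AMM], so it answers both parts of their question negatively. Since $f_j\to0$ in $L^1$, the space $H^p_L$ cannot even be realized as a space of distributions compatibly with $\mathbb H^p_L\subset L^2$.

**Corollary B.** *For this $L$ and any integer $M>n/4$, the norm*
$$\inf\Big\{\sum|\lambda_i|:\ f=\sum\lambda_ia_i\text{ in }L^1,\ a_i\text{ are }(1,M)\text{-atoms}\Big\}$$
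*does not control $\|Sf\|_1$ on $\mathbb H^1_L$.*

Atoms are bounded multiples of molecules, so this confirms the suspicion in [HM2]. With $L^2$-convergence instead, atoms always work.

**Theorem C.** *In the general setting above, let $0<p\le1$ and let $M>\frac\kappa m(\frac1p-\frac12)$ be an integer. Then $f\in\mathbb H^p_L$ if and only if $f=\sum\lambda_ia_i$ in $L^2$, with $(p,M)$-atoms $a_i$ and $\sum|\lambda_i|^p<\infty$. Moreover $\|Sf\|_p^p\simeq\inf\sum|\lambda_i|^p$.*

This covers all complex elliptic operators. It also covers their higher order analogues satisfying (1), and the Laplacians on unbounded Sierpiński gaskets and carpets, where $m$ is the walk dimension.

### Method

Theorem A rests on an idea of Cao and Qiu [CQ, Lemmas 4.5 and 5.3, Theorem 5.4], developed for Laplacians on fractals. If a local functional annihilates the local multiharmonic functions, then its iterated Dirichlet potentials also satisfy the Neumann condition, so they extend by zero. Cao and Qiu rescale such functionals to obtain pointwise formulas for higher order Laplacians.

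Here the same mechanism produces atoms (Lemma 4). We apply it to rescalings of a functional that measures a "derivative" at a point. As in [St, CQ], this derivative belongs to an eigenvalue of the dilation operator on local multiharmonic functions. We arrange that the eigenvalue has modulus greater than $1$. The rescalings then tend to zero in $L^p$ but have a nonzero limit in $H^p_L$.

Theorem C is proved independently in Section 6.

## 2. Standard estimates

For all $k$ and $N$,
$$\|1_E(tL)^ke^{-tL}1_F\|_{2\to2}\le C_{k,N}\min\big(1,\,t/d(E,F)^m\big)^N.\tag2$$
Indeed, by analyticity we may assume $\sigma=t/d(E,F)^m\le1$. To pass from $k$ to $k+1$, put $G(\tau)=1_EL^ke^{-\tau L}1_F$ and $h=t\sigma^N$. Use the case $(k,2N)$ in
$$\|G'(t)\|\le h^{-1}\|G(t+h)-G(t)\|+h\sup_{[t,2t]}\|G''\|.$$

Letting $t\to0$ in (2) shows that $L$ is *local*: if $b\in D(L^k)$ vanishes off $F$, then $L^kb$ vanishes off $\overline F$.

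The operator $S$ is sublinear, and it is bounded on $L^2$ by the $H^\infty$-calculus. Hence
$$f=\sum f_i\text{ in }L^2\quad\Longrightarrow\quad Sf\le\sum Sf_i\ \text{ a.e.}\tag3$$

**Lemma 1.** *Let $0<p\le2$ and $mM>\kappa(1/p-1/2)$. If $b\in D(L^M)$ vanishes off a ball $B$ of radius $r$ and $a=L^Mb$, then*
$$\|Sa\|_p\lesssim\mu(B)^{1/p-1/2}\big(\|a\|_2+r^{-mM}\|b\|_2\big).$$

*Proof.* Replacing $d$ by $d/r$ and $L$ by $r^mL$ preserves all hypotheses, so take $r=1$. Normalize $\|a\|_2+\|b\|_2=1$. Then $\|Sa\|_2\lesssim1$, and $Q_ta=t^{-mM}(t^mL)^{M+1}e^{-t^mL}b$.

Let $j\ge2$. If $x\notin2^jB$ and $d(x,y)<t\le2^{j-1}$, then $d(y,B)\ge2^{j-2}$. Fubini's theorem and (2) give
$$\|Sa\|^2_{L^2(X\setminus2^jB)}\lesssim\int_0^\infty t^{-2mM}\min(1,2^{-j}t)^{2m(M+1)}\frac{dt}t\lesssim2^{-2jmM}.$$
By Hölder's inequality on dyadic annuli,
$$\|Sa\|_p^p\lesssim\sum_{j\ge0}2^{-jmMp}\mu(2^{j+2}B)^{1-p/2}\lesssim\mu(B)^{1-p/2}.\qquad∎$$

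**Lemma 2.** *Let $L$ be a self-adjoint elliptic operator, $1\le p<2$, $M>n/4$ and $g\in D(L^M)$. Then $|\langle f,g\rangle|\le C_g\|Sf\|_p$ for all $f\in\mathbb H^p_L$.*

*Proof.* Fix $\tau>0$ and tile $\mathbb R^n$ by cubes $P$ of diameter $\tau/2$. For $x\in P$,
$$\Big(\int_\tau^{2\tau}\!\!\int_P|Q_tf|^2\,\frac{dy\,dt}t\Big)^{1/2}\lesssim\tau^{n/2}Sf(x).$$
Take $p$-th powers, average over $x\in P$, sum over $P$, and use $\ell^p\subset\ell^2$. This gives
$$\Big(\int_\tau^{2\tau}\|Q_tf\|_2^2\frac{dt}t\Big)^{1/2}\lesssim\tau^{-n(1/p-1/2)}\|Sf\|_p.$$
By the spectral theorem,
$$\langle f,g\rangle=c\int_0^\infty\langle Q_tf,(t^2L)^Me^{-t^2L}g\rangle\frac{dt}t,\qquad\|(t^2L)^Me^{-t^2L}g\|_2\le C_g\min(t^{2M},1).$$
Sum over dyadic $\tau$, using $0<n(1/p-1/2)<2M$. ∎

## 3. Local multiharmonic functions

In this section $L$ is an elliptic operator, $\mathfrak a(u,v)=\int A\nabla u\cdot\overline{\nabla v}$, and $B_r=B(0,r)$. Functions on a ball are extended by zero when regarded as functions on $\mathbb R^n$.

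For a ball $B$, let $\mathcal P_M(B)$ be the space of $v\in L^2(B)$ for which there are $v_0=v,v_1,\dots,v_{M-1}\in W^{1,2}_{\rm loc}(B)$ and $v_M=0$ such that
$$-\operatorname{div}A^*\nabla v_k=v_{k+1}\quad\text{weakly in }B\qquad(0\le k<M).$$

**Lemma 3.** *For $v\in\mathcal P_M(B_1)$ and $\theta<1$,*
$$\sum_k\|v_k\|_{W^{1,2}(B_\theta)}\le C\|v\|_{L^2(B_1)},$$
*where $C$ depends only on $n,M,\theta$ and the ellipticity bounds. In particular, $\mathcal P_M(B)$ is closed in $L^2(B)$ for every ball $B$.*

*Proof.* Take $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_\theta$. With norms in $L^2(B_1)$, put
$$z_{2k}=\|\eta^{2k}v_k\|,\qquad z_{2k+1}=\|\eta^{2k+1}\nabla v_k\|.$$
Thus $z_0=\|v\|$ and $z_{2M}=0$.

Testing the equation for $v_k$ with $\eta^{4k+2}v_k$ gives $z_{2k+1}^2\lesssim z_{2k}(z_{2k+1}+z_{2k+2})$. For $1\le k<M$, testing the equation for $v_{k-1}$ with $\eta^{4k}v_k$ gives $z_{2k}^2\lesssim z_{2k-1}(z_{2k}+z_{2k+1})$.

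So $z_i^2\lesssim z_{i-1}(z_i+z_{i+1})$ for $1\le i<2M$. Descending induction from $z_{2M}=0$ yields $z_i\lesssim z_{i-1}$, and hence $z_i\lesssim z_0$. ∎

The next lemma is the analogue of the tent function construction of [CQ].

**Lemma 4.** *Let $B$ have radius $r$, and let $a\in L^2(B)$ be orthogonal to $\mathcal P_M(B)$. Then $a=L^Mb$ on $\mathbb R^n$, where $b\in D(L^M)$ and, for $0\le k\le M$,*
$$L^kb=0\text{ off }B,\qquad\|L^kb\|_2\lesssim r^{2(M-k)}\|a\|_2.$$

*Proof.* Let $G:L^2(B)\to W^{1,2}_0(B)$ be the Dirichlet Green operator of $L$. Its norm on $L^2(B)$ is $O(r^2)$, and $G^*$ is the Green operator of $L^*$.

Let $w\in W^{1,2}(\mathbb R^n)$. By the Lax–Milgram lemma, there is $w_0\in W_0^{1,2}(B)$ with $\mathfrak a(\psi,w_0)=\mathfrak a(\psi,w)$ for all $\psi\in W^{1,2}_0(B)$. Then $(w-w_0)|_B\in\mathcal P_1(B)\subset\mathcal P_M(B)$, so
$$\mathfrak a(Ga,w)=\mathfrak a(Ga,w_0)=\langle a,w_0\rangle=\langle a,w\rangle.$$
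Thus the zero extension of $Ga$ belongs to $D(L)$, and $LGa=a$ on $\mathbb R^n$.

If $M>1$ and $v\in\mathcal P_{M-1}(B)$, then $G^*v\in\mathcal P_M(B)$. Hence $\langle Ga,v\rangle=\langle a,G^*v\rangle=0$. We can therefore repeat the argument with $Ga$ and $M-1$, and take $b=G^Ma$. ∎

From now until the end of Section 5, fix an integer $M>n/4$. For $a$ as in Lemma 4, Lemma 1 gives
$$a\in\mathbb H^p_L,\qquad\|Sa\|_p\lesssim r^{n(1/p-1/2)}\|a\|_2\qquad(1\le p\le2).\tag4$$

**Lemma 5.** *Suppose that $A=I$ outside a ball. If $\varphi\in L^2(B_1)$ and $\int\varphi=0$, then $\varphi\in\mathbb H^p_L$ for $1\le p\le2$.*

*Proof.* We combine a compactness argument in the style of [AL] with telescoping projections as in [TW]. Put
$$\operatorname{osc}(v,R)=\inf_{c\in\mathbb C}|B_R|^{-1/2}\|v-c\|_{L^2(B_R)}.$$
We first prove that
$$\operatorname{osc}(v,1)\lesssim R^{-1/2}\operatorname{osc}(v,R)\qquad(v\in\mathcal P_M(B_R),\ R\ge1).\tag5$$

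If $\Delta^Mw=0$ in $B_1$ and $\|w\|^2_{L^2(B_1)}\le|B_1|$, then $|\nabla w|\le C_0(n,M)$ on $B_{1/2}$. Fix $\theta\in(0,1/2)$ with $C_0\theta<\theta^{1/2}$. We claim that there is $R_0\ge1/\theta$ such that
$$\operatorname{osc}(v,\theta R)\le\theta^{1/2}\operatorname{osc}(v,R)\qquad(v\in\mathcal P_M(B_R),\ R\ge R_0).$$

Suppose not. Rescaling and subtracting constants, we obtain $R_i\to\infty$ and functions $w^{(i)}$ in the space $\mathcal P_M(B_1)$ of the matrix $A(R_i\,\cdot)$, with
$$\|w^{(i)}\|^2_{L^2(B_1)}=|B_1|,\qquad\operatorname{osc}(w^{(i)},\theta)>\theta^{1/2}.$$
By Lemma 3, along a subsequence all the functions $w^{(i)}_k$ converge weakly in $W^{1,2}_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Since $A(R_i\,\cdot)\to I$ boundedly almost everywhere, the limit $w$ of $w^{(i)}$ satisfies $\Delta^Mw=0$. Then $\theta^{1/2}\le\operatorname{osc}(w,\theta)\le C_0\theta$, a contradiction.

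Iterate the claim until the radius $R'$ lies in $[1,R_0)$, and use $\operatorname{osc}(v,1)\le R_0^{n/2}\operatorname{osc}(v,R')$. This proves (5).

Now let $g_j$ be the orthogonal projection of $\varphi$ onto $\mathcal P_M(B_{2^j})$ in $L^2(B_{2^j})$. Since $\int\varphi=0$, (5) gives
$$\|g_j\|_2^2=\langle\varphi,g_j\rangle\lesssim\|\varphi\|_2\operatorname{osc}(g_j,1)\lesssim2^{-j(n+1)/2}\|\varphi\|_2\|g_j\|_2.$$
Hence $\varphi=(\varphi-g_0)+\sum_{j\ge0}(g_j-g_{j+1})$ in $L^2$.

The first term is orthogonal to $\mathcal P_M(B_1)$. The term $g_j-g_{j+1}$ is orthogonal to $\mathcal P_M(B_{2^{j+1}})$, because both $g_j$ and $g_{j+1}$ pair with that space as $\varphi$ does. By (4),
$$\|S(g_j-g_{j+1})\|_p\lesssim2^{jn(1/p-1/2)}2^{-j(n+1)/2}\|\varphi\|_2\le2^{-j/2}\|\varphi\|_2.$$
The lemma follows from (3). ∎

## 4. A Hermitian equation with an unbounded solution

Unbounded solutions are known for scalar equations with non-Hermitian coefficients [MNP, Fr] and for self-adjoint systems (see [Da]). To treat both classes of [AMM] at once, we need a scalar Hermitian example.

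**Lemma 6.** *Let $n\ge3$, $0<q<(n-2)/2$ and $s=-q+i$. There is a Hermitian elliptic matrix $A_0$, smooth and homogeneous of degree $0$ on $\mathbb R^n\setminus\{0\}$, such that $u(x)=|x|^{s-1}x_1$ is a $W^{1,2}_{\rm loc}(\mathbb R^n)$ solution of $\operatorname{div}A_0\nabla u=0$.*

*Proof.* Write $x=r\omega$ with $|\omega|=1$, and put $y=\omega_1$ and $e=e_1-y\omega$. Then $e\perp\omega$, $|e|^2=1-y^2$, and
$$\nabla u=r^{s-1}\xi,\qquad\xi=sy\,\omega+e\ne0.$$
We seek a smooth field $\zeta=\alpha(y)\omega+\beta(y)e$ on the sphere such that $r^{s-1}\zeta$ is divergence free and $\xi^*\zeta$ is real and positive.

The divergence vanishes exactly when
$$(s+n-2)\alpha+(1-y^2)\beta'-(n-1)y\beta=0,$$
and we use this equation to define $\alpha$ from $\beta$. Put
$$w=(1-y^2)^{(n-3)/2},\qquad W=(1-y^2)^{(n-1)/2}\beta,$$
$$\gamma=-\frac{s+n-2}{\bar s}=\frac{1+q(n-2-q)-i(n-2-2q)}{1+q^2}.$$
Then $\alpha=-W'/((s+n-2)w)$, and
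$$\xi^*\zeta=\bar sy\alpha+(1-y^2)\beta=\frac{W+yW'/\gamma}{w}.\tag6$$
Note that $\operatorname{Re}\gamma>0$ and $\operatorname{Im}\gamma\ne0$.

The numbers $\int_0^1\sigma^{\gamma-1}\rho_0(\sigma)w(\sigma)\,d\sigma$, with $0\le\rho_0\in C_c^\infty(0,1)$, form a convex cone in $\mathbb C$. Concentrating $\rho_0$ near a point $\sigma_0$ shows that the closure of this cone contains the ray through $\sigma_0^{\gamma-1}$. Since $\operatorname{Im}\gamma\ne0$, every ray arises in this way. The cone is therefore dense, and being convex it equals $\mathbb C$. So we can choose $\rho_0$ such that $\rho(y)=1+\rho_0(|y|)$ satisfies
$$\int_0^1\sigma^{\gamma-1}\rho(\sigma)w(\sigma)\,d\sigma=0.\tag7$$

Define
$$W(y)=\gamma\int_0^1\sigma^{\gamma-1}(\rho w)(\sigma y)\,d\sigma.$$
This function is smooth and even on $(-1,1)$. For $y>0$ we have $y^\gamma W=\gamma\int_0^y\sigma^{\gamma-1}\rho w\,d\sigma$. Differentiating gives $W+yW'/\gamma=\rho w$, which then holds on $(-1,1)$ by symmetry.

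By (7), $W(y)=-\gamma y^{-\gamma}\int_y^1\sigma^{\gamma-1}\rho w\,d\sigma$ for $y>0$. The substitution $\sigma=1-(1-y)\tau$ shows that $W$ is $(1-y)^{(n-1)/2}$ times a function smooth up to $y=1$. Hence $\beta=W/(1-y^2)^{(n-1)/2}$ and $\alpha$ are smooth on $[-1,1]$. By (6), $\xi^*\zeta=\rho\ge1$.

Now set
$$A_0=\frac{\zeta\zeta^*}{\rho}+I-\frac{\xi\xi^*}{|\xi|^2}.$$
This matrix is Hermitian, nonnegative and smooth on the sphere. If $z^*A_0z=0$, then $z\in\mathbb C\xi$ and $\zeta^*z=0$, which forces $z=0$. By compactness, $A_0$ is uniformly elliptic.

Since $A_0\xi=\zeta$, the equation holds away from the origin. Finally, $|\nabla u|\lesssim r^{-q-1}$ and $2(q+1)<n$, so $u\in W^{1,2}_{\rm loc}$. A point has zero capacity, so the equation holds on $\mathbb R^n$. ∎

## 5. Proofs of Theorem A and Corollary B

The condition $p_0<2n/(n+2)$ allows us to choose $q$ with
$$n(1-1/p_0)<q<(n-2)/2.$$
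Take $A_0$, $s$ and $u$ from Lemma 6. Let $\chi\in C_c^\infty(B_2)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $A=\chi A_0+(1-\chi)I$.

**Step 1: an eigenfunctional of the dilation.** By Lemma 3, $\mathcal P=\mathcal P_M(B_1)$ is a Hilbert space with the $L^2$ norm. Since $A(x/2)=A(x)$ on $B_1$, the operator $(Dv)(x)=v(x/2)$ maps $\mathcal P$ into itself. It is compact by Lemma 3 and Rellich's theorem.

We have $u\in\mathcal P$ and $Du=2^{-s}u$. By the Riesz–Schauder theorem, $\nu=2^{-\bar s}$ is an eigenvalue of $D^*$. So there is $\varphi\in\mathcal P$ with $\|\varphi\|_2=1$ and
$$\langle\varphi,Dv\rangle=\nu\langle\varphi,v\rangle\quad(v\in\mathcal P),\qquad|\nu|=2^q>1.\tag8$$
Taking $v=1$ gives $\int\varphi=0$. Hence $\varphi\in\mathbb H^p_L$ by Lemma 5.

**Step 2: the sequence tends to zero in $L^p$.** For $j\ge0$ define
$$f_j(x)=\nu^{-j}2^{jn}\varphi(2^jx).$$
Let $p\in[1,p_0]$ and $\epsilon=q-n(1-1/p)>0$. Then $\|f_j\|_p=2^{-j\epsilon}\|\varphi\|_p\to0$. Also $\|f_j\|_2=2^{j(n/2-q)}$.

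**Step 3: it is Cauchy in $\mathbb H^p_L$.** Let $v\in\mathcal P_M(B_{2^{-j}})$ and put $\tilde v=v(2^{-j}\,\cdot)\in\mathcal P$. By (8),
$$\langle f_{j+1},v\rangle=\nu^{-j-1}\langle\varphi,D\tilde v\rangle=\nu^{-j}\langle\varphi,\tilde v\rangle=\langle f_j,v\rangle.$$
Thus
$$f_{j+1}-f_j\perp\mathcal P_M(B_{2^{-j}}).\tag9$$
By (4),
$$\|S(f_{j+1}-f_j)\|_p\lesssim2^{-jn(1/p-1/2)}\,2^{j(n/2-q)}=2^{-j\epsilon}.$$
Since $f_0=\varphi\in\mathbb H^p_L$, all $f_j$ belong to $\mathbb H^p_L$ and form a Cauchy sequence there.

**Step 4: its limit is nonzero.** Take $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$, and put $g=\eta\varphi$. By interior elliptic regularity, $\varphi$ is smooth on $B_1\setminus\{0\}$.

For $0\le k\le M$, the function $(-\operatorname{div}A\nabla)^kg$ is smooth away from the origin and has bounded support. On $B_{1/2}$ it equals $\varphi_k\in W^{1,2}(B_{1/2})$, the $k$-th function in the chain defining $\varphi\in\mathcal P$. Hence $g\in D(L^M)$.

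The restriction of $\varphi$ to any $B_{2^{-i}}$ belongs to $\mathcal P_M(B_{2^{-i}})$. So for $j\ge1$, (9) gives
$$\langle f_j,g\rangle=\langle f_j,\varphi\rangle=\langle f_0,\varphi\rangle=1.$$
By Lemma 2, $\|Sf_j\|_p\ge1/C_g$. This proves the first assertion of Theorem A.

**Step 5: the complementary range.** We include the short proof of this known case. Let $L$ be any elliptic operator and $2n/(n+2)\le p\le2$. Then $L^p\subset W^{-1,2}$, so $(1+L)^{-1}$ maps $L^p$ boundedly into $L^2$. Hence so does $Q_t$, locally uniformly in $t>0$.

Suppose $(h_j)$ is Cauchy in $\mathbb H^p_L$ and $h_j\to0$ in $L^p$. Along a subsequence, $Q_th_j(y)\to0$ for almost every $(y,t)$. Fatou's lemma along this subsequence gives $\|Sh_i\|_p\le\liminf_j\|S(h_i-h_j)\|_p$, which tends to $0$ as $i\to\infty$. This completes the proof of Theorem A. ∎

*Proof of Corollary B.* By Step 2, $f_j=\sum_{i\ge j}(f_i-f_{i+1})$ in $L^1$. By (9) and Lemma 4, the $i$-th term is $C2^{-iq}$ times a $(1,M)$-atom. So the norm of $f_j$ in Corollary B is $O(2^{-jq})$, whereas $\|Sf_j\|_1\ge1/C_g$. ∎

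## 6. Atoms without finite propagation speed

We return to the general setting. Multiplication by a cutoff function need not preserve $D(L^M)$, and the following lemma replaces it. The idea of alternately cutting and smoothing comes from the construction of bump functions by Rogers, Strichartz and Teplyaev [RST, §2].

**Lemma 7.** *Let $M,N\ge1$ be integers, $K=2M+1$ and $R\ge1$. Let $F\subset X$ be closed and nonempty, and put $F_0=\{x:d(x,F)\le R\}$. For $b\in L^2$, set*
$$\varepsilon=\|1_{F_0}b\|_2+\sup_{0<t\le1}t^{-K}\|1_{F_0}(I-e^{-tL})^Kb\|_2+R^{-N}\|b\|_2.$$
*If $\varepsilon<\infty$, there is $v\in D(L^M)$ with $v=b$ on $F$ and $\|L^kv\|_2\le C\varepsilon$ for $0\le k\le M$. The constant $C$ does not depend on $b$, $F$ or $R$.*

*Proof.* Let $0<\delta\le\min(1/2,4^{-m})$, to be fixed below. Put
$$T_j=I-(I-e^{-\delta^jL})^K,\qquad F_j=\{x:d(x,F)\le2^{-j}R\}\qquad(j\ge0).$$
Each $T_j$ is a fixed linear combination of the operators $e^{-l\delta^jL}$, $1\le l\le K$. Also
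$$(I-e^{-tL})^K=\int_{[0,t]^K}L^Ke^{-(\sigma_1+\dots+\sigma_K)L}\,d\sigma\quad\text{on }D(L^K).\tag{10}$$
Therefore, for $k\le K$ and with $C$ independent of $\delta$,
$$\|L^kT_j\|\le C\delta^{-kj},\qquad\|(I-T_j)T_i\|\le C\delta^{K(j-i)},\qquad\|1_{F_{j+1}}T_j1_{X\setminus F_j}\|\le C\delta^{Kj}R^{-N}.\tag{11}$$
The last bound follows from (1) with a large exponent, because $\delta^j/(2^{-j-1}R)^m\le2^m\delta^{j/2}R^{-m}$.

Define recursively
$$u_0=b,\qquad e_j=1_{F_j}u_j,\qquad u_{j+1}=u_j-T_je_j.$$
Then
$$u_j=b-\sum_{i<j}T_ie_i,\qquad u_{j+1}=(I-T_j)u_j+T_j1_{X\setminus F_j}u_j.$$
Insert the first identity into the second and restrict to $F_{j+1}$. By (11) and the definition of $\varepsilon$,
$$\|e_{j+1}\|_2\le C_1\delta^{Kj}\varepsilon+C_1\sum_{i<j}\delta^{K(j-i)}\|e_i\|_2,$$
with $C_1$ independent of $\delta$. For $x_j=\delta^{-Mj}\|e_j\|_2$, this reads
$$x_{j+1}\le C_1\delta^{-M}\delta^{(M+1)j}\varepsilon+C_1\delta^{-M}\sum_{i<j}\delta^{(M+1)(j-i)}x_i.$$
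Since $x_0\le\varepsilon$ and $j-i\ge1$ in the last sum, summation gives, for every $J$,
$$\sum_{j\le J}x_j\le(1+2C_1\delta^{-M})\varepsilon+2C_1\delta\sum_{j\le J}x_j.$$
Fix $\delta$ with $2C_1\delta\le1/2$. Then $\sum_jx_j\lesssim\varepsilon$.

By (11), $\|L^kT_je_j\|_2\lesssim x_j$ for $k\le M$. Thus $v=\sum_jT_je_j$ belongs to $D(L^M)$ and satisfies the stated bounds. Finally, $u_j\to b-v$ in $L^2$ and $\|1_Fu_j\|_2\le\|e_j\|_2\to0$. So $v=b$ on $F$. ∎

*Proof of Theorem C.* By Lemma 1 and (3), an $L^2$-convergent atomic sum $f$ belongs to $\mathbb H^p_L$ and satisfies $\|Sf\|_p^p\lesssim\sum|\lambda_i|^p$. Conversely, let $f\in\mathbb H^p_L$.

**Step 1: reduction to tent atoms.** Write $T^2=L^2(X\times(0,\infty),d\mu\,dt/t)$. We use the atomic decomposition of tent spaces [CMS, Ru]; for convergence in $T^2$, see also [AMM, Theorem 3.1]. It gives
$$(Q_tf)_{t>0}=\sum_i\lambda_iU_i\ \text{ in }T^2,\qquad\sum|\lambda_i|^p\lesssim\|Sf\|_p^p.$$
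Here each $U_i$ is supported in $B_i\times(0,r_i)$ for a ball $B_i$ of radius $r_i$, and $\|U_i\|_{T^2}\le\mu(B_i)^{1/2-1/p}$. (As $X$ is unbounded, every tent lies in such a cylinder over a ball of comparable measure.)

By the $H^\infty$-calculus, the map
$$\pi U=\int_0^\infty(t^mL)^MQ_tU(\cdot,t)\frac{dt}t$$
is bounded from $T^2$ to $L^2$, and $f=c\sum_i\lambda_i\pi U_i$ in $L^2$ for a constant $c$.

**Step 2: one tent atom.** Fix $U=U_i$. Rescale so that its ball is $B=B(x_0,1)$, and put $\alpha=\|U\|_{T^2}$ and
$$b=\int_0^1\tau^{mM}Q_\tau U(\cdot,\tau)\frac{d\tau}\tau.$$
Truncating the integral and using that $L$ is closed, we get $b\in D(L^M)$, $L^Mb=\pi U$, and $\|L^kb\|_2\lesssim\alpha$ for $k\le M$.

Fix an integer $N\ge1+\kappa(1/p-1/2)$. For $j\ge0$, take $R=2^j$ and $F=X\setminus B(x_0,3R)$ in Lemma 7. Then $d(F_0,B)\ge R$. By (2),
$$\|1_{F_0}L^ke^{-\sigma L}1_B\|\lesssim R^{-N}\qquad(k\le K+1,\ 0<\sigma\le K+1).$$
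Applying this and (10) inside the integral defining $b$ gives $\varepsilon\lesssim2^{-jN}\alpha$. Lemma 7 therefore provides $v_j\in D(L^M)$ with
$$v_j=b\text{ off }B(x_0,3\cdot2^j),\qquad\|L^kv_j\|_2\lesssim2^{-jN}\alpha\quad(k\le M).$$

Put $b_0=b-v_0$ and $b_j=v_{j-1}-v_j$ for $j\ge1$. Then
$$\pi U=\sum_{j\ge0}L^Mb_j,\qquad\|L^kb_j\|_2\lesssim2^{-jN}\alpha\quad(k\le M).\tag{12}$$
By locality, each $L^kb_j$ vanishes off $B(x_0,2^{j+2})$. By doubling and the choice of $N$,
$$2^{-jN}\alpha\lesssim2^{-j}V(x_0,2^{j+2})^{1/2-1/p}.$$
This ball has radius at least $1$, so $L^Mb_j$ is $C2^{-j}$ times a $(p,M)$-atom.

**Step 3: ordering the sum.** We now have $f=\sum_i\sum_jh_{ij}$, where $h_{ij}$ is $C\lambda_i2^{-j}$ times an atom. The $p$-th powers of these coefficients sum to at most $C\|Sf\|_p^p$. It remains to arrange the terms in a single $L^2$-convergent series.

By (12), $\sum_j\|h_{ij}\|_2\lesssim\|\lambda_iU_i\|_{T^2}$, which tends to $0$ as $i\to\infty$. Choose $J_i$ with $\sum_{j>J_i}\|h_{ij}\|_2\le2^{-i}$. The terms with $j>J_i$ then form an absolutely convergent series.

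List the remaining terms row by row. The sums over complete rows converge, and the contribution of an incomplete row tends to $0$, so this series converges too. Interleaving the two series gives the required representation of $f$. ∎

**Remark.** For an elliptic operator, $M$ integrations by parts show that an atom with ball $B$ is orthogonal to $\mathcal P_M(2B)$. Lemma 4 gives the converse up to constants. So for every complex $A$, Theorem C takes the classical form of support, size and moment conditions, with local multiharmonic functions in place of polynomials.
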